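\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tran}[1]{{}^{t}\!#1}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{tr}

\title{Explicit Einstein metrics on nice Lie groups\\ of every dimension $\geq 8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Conti and Rossi that nice nilpotent Lie algebras with a diagonal Einstein metric of nonzero scalar curvature exist in every dimension $n\geq8$. We write down a metric of signature $(n-2,2)$ in closed form, and check the Einstein equation by adding at most four terms for each basis vector. The Ricci formula needed for this is derived from the Koszul formula; it also yields their characterization of diagonal and $\sigma$-diagonal Einstein metrics.
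\end{abstract}

A nonabelian nilpotent Lie group has no left-invariant Riemannian Einstein metric (see \cite{Milnor}). In indefinite signature such metrics exist, even with nonzero scalar curvature. The first examples with nonzero scalar curvature were found in dimension $8$ by Conti and Rossi \cite{CR:Nilpotent}, on a Lie algebra with a nice basis. They also showed that nice nilpotent Lie algebras of lower dimension give no examples. A seven-dimensional example, necessarily without a nice basis, was later found in \cite{FFS}.

Nice bases are useful because a diagonal metric has a diagonal Ricci operator (see \cite{LauretWill}), which can be expressed through the root matrix (see \cite{Payne} for the Riemannian case). In \cite[Theorem 2.3]{CR:Nice}, Conti and Rossi used the root matrix to characterize Einstein metrics of nonzero scalar curvature that are diagonal, or diagonal up to an involution $\sigma$ of the basis. They deduced that such metrics exist in every dimension $n\geq8$ (\cite[Theorem 3.7]{CR:Nice}). The characterization was refined in \cite{CR:Survey,CR:Nilsolitons}, taking the Ricci computation of \cite{CR:Nice} as input.

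The existence proof in \cite{CR:Nice}, which is the only one we know of, is indirect. One checks that a certain $8\times8$ root matrix is invertible modulo $2$, shows that this property survives a sequence of central extensions, and proves that it allows one to solve the polynomial equations for the metric, provided that the solution of a linear system has no zero entry. Since zero entries are not ruled out, a theory of contraction limits is needed. The conclusion is that each extension, or else some contraction limit of it, is Einstein.

\smallskip
In this paper we replace these steps with a formula for the solution (Theorem~\ref{thm:existence}). No reduction modulo $2$, polynomial system or contraction limit occurs, and the metric and its signature are explicit. The Lie algebras are those of \cite{CR:Nice}, and so is the device of fixing an orthonormal basis and varying the structure constants; for $n=8,9$ the metrics appear in the tables of that paper. Our contribution is the observation that two parameters in the eight-dimensional example absorb the effect of all the central extensions at once.

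We also reprove the characterization (Theorem~\ref{thm:characterization}). The original proof rests on a formula from \cite{CR:Nilpotent} that describes the Ricci operator as a moment map. We use instead the structure constants of two mutually dual bases, after which the nice condition disposes of the off-diagonal terms immediately. The classifications in dimensions $8$ and $9$ contained in \cite{CR:Nice} are neither used nor reproved. The only result we quote in the proofs is Malcev's criterion, which serves to pass to compact quotients.

\section{Nice Lie algebras and the Ricci tensor}

Let $\g$ be a real nilpotent Lie algebra with basis $e_1,\dots,e_n$, and write
\[[e_i,e_j]=\sum_k c_{ijk}e_k,\qquad c_{ijk}=-c_{jik}.\]
The basis, and with it $\g$, is called \emph{nice} if the following holds:
\begin{equation}\tag{N}\label{eqn:nice}
\text{two triples $(i,j,k)$ with $c_{ijk}\neq0$ that agree in two positions are equal.}
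\end{equation}
The \emph{diagram} $\Delta$ records which $c_{ijk}$ are nonzero. We denote by $\mathcal I_\Delta$ the set of triples $I=(i,j,k)$ with $i<j$ and $c_I\neq0$. The \emph{root matrix} $M_\Delta$ has one row for each $I\in\mathcal I_\Delta$, with entry $\delta_{hk}-\delta_{hi}-\delta_{hj}$ in column $h$. Thus, for $X=(x_I)\in\R^{\mathcal I_\Delta}$,
\begin{equation}\label{eqn:balance}
(\tran{M_\Delta}X)_h=\sum_{I:\ k=h}x_I\;-\sum_{I:\ h\in\{i,j\}}x_I .
\end{equation}

A \emph{metric} on $\g$ is a nondegenerate symmetric bilinear form $\langle\,,\rangle$, identified with a left-invariant metric on the simply connected group. We write $\Ric$ for its Ricci tensor and $\ric$ for its Ricci operator. Up to multiplying the metric by a nonzero constant, the Einstein equation with nonzero scalar curvature is
\begin{equation}\tag{E}\label{eqn:einstein}
\ric=\tfrac12\id.
\end{equation}

The next lemma is the usual Ricci formula written in dual bases. We include a proof, whose first half follows \cite[Section 2]{BT}.

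\begin{lemma}\label{lemma:ricci}
Let $\{e_i\}$, $\{f_i\}$ be bases of a nilpotent Lie algebra with a metric such that $\langle e_i,f_j\rangle=\delta_{ij}$, and let $c$, $c'$ be their structure constants. Then the coefficient of $e_h$ in $\ric(e_l)$ is
\begin{equation}\label{eqn:ricci}
\Ric(e_l,f_h)=\frac14\sum_{i,j}c_{ijh}\,c'_{ijl}-\frac12\sum_{j,k}c_{ljk}\,c'_{hjk}.
\end{equation}
\end{lemma}
\begin{proof}
Set $L_uw=\nabla_uw$ and $R_uw=\nabla_wu$, and define the skew-adjoint map $J_u$ by $\langle J_uv,w\rangle=\langle u,[v,w]\rangle$. The Koszul formula reads
\[-2R_u=\ad_u+\ad_u^*+J_u,\]
so every $R_u$ is traceless. Since $\ad_u=L_u-R_u$, the trace of the map $w\mapsto\nabla_w\nabla_uv-\nabla_u\nabla_wv-\nabla_{[w,u]}v$ is
\[\Ric(u,v)=\Tr(R_{\nabla_uv}-L_uR_v+R_v\ad_u)=-\Tr(R_uR_v).\]
The product of a self-adjoint and a skew-adjoint map is traceless, and $\Tr(\ad_u\ad_v)=0$ by nilpotency. Hence
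\begin{align*}
4\Ric(u,v)&=\Tr(J_u^*J_v)-2\Tr(\ad_v^*\ad_u)\\
&=\sum_{i,j}\langle v,[e_i,e_j]\rangle\langle u,[f_i,f_j]\rangle-2\sum_j\langle[u,e_j],[v,f_j]\rangle.
\end{align*}
Now take $u=e_l$ and $v=f_h$.
\end{proof}

\section{Characterization of Einstein metrics}

Let $\g$ be a nice nilpotent Lie algebra. A \emph{diagram involution} is a permutation $\sigma$ of $\{1,\dots,n\}$, with $\sigma^2$ the identity, such that the constants $\tilde c_{ijk}=c_{\sigma_i\sigma_j\sigma_k}$ vanish for the same triples as the $c_{ijk}$. A metric is \emph{$\sigma$-diagonal} if
\[\langle e_i,e_j\rangle=g_i\,\delta_{\sigma_i j},\qquad g=(g_1,\dots,g_n)\in D_n=(\R^*)^n,\qquad \sigma g=g,\]
where $(\sigma g)_i=g_{\sigma_i}$. \emph{Diagonal} metrics are the case where $\sigma$ is the identity, so that $\tilde c=c$. To a $\sigma$-diagonal metric we attach the vector $X(g)\in\R^{\mathcal I_\Delta}$ with entries
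\[x_I=c_I\tilde c_I\,\frac{g_k}{g_ig_j},\qquad I=(i,j,k).\]

\begin{proposition}\label{prop:ricci}
A $\sigma$-diagonal metric $g$ has $\ric=\frac12\diag\bigl(\tran{M_\Delta}X(g)\bigr)$.
\end{proposition}
\begin{proof}
The dual basis is $f_i=e_{\sigma_i}/g_i$, and its structure constants are $c'_{ijk}=\tilde c_{ijk}\,g_k/(g_ig_j)$. They vanish for the same triples as the $c_{ijk}$, so by \eqref{eqn:nice} every term in \eqref{eqn:ricci} is zero unless $l=h$. For $l=h$, the first sum counts twice each $x_I$ with $k=h$, and the second counts once each $x_I$ with $h\in\{i,j\}$. Compare with \eqref{eqn:balance}.
\end{proof}

Write $e^{M_\Delta}(g)=\bigl(g_k/(g_ig_j)\bigr)_{I\in\mathcal I_\Delta}$. The group of diagonal automorphisms of $\g$ is
\[H=\ker e^{M_\Delta}=\{t\in D_n\mid t_k=t_it_j\text{ for all }(i,j,k)\in\mathcal I_\Delta\},\]
and it is preserved by $\sigma$. Let $G_\sigma$ be the group of $\sigma$-invariant elements of $H$ with entries $\pm1$. A pair $(\epsilon,t)\in G_\sigma\times H$ acts on $\sigma$-diagonal metrics by $g_i\mapsto\epsilon_it_it_{\sigma_i}g_i$, that is, by a change of signs and a pull-back. We denote by $[1]$ the vector $(1,\dots,1)$.

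\begin{theorem}[{\cite[Theorem 2.3]{CR:Nice}}]\label{thm:characterization}
Let $\sigma$ be a diagram involution of a nice nilpotent Lie algebra $\g$. A $\sigma$-diagonal solution of \eqref{eqn:einstein} exists on $\g$ if and only if there are $X\in\R^{\mathcal I_\Delta}$ and $g\in D_n$ such that
\begin{enumerate}[label=(\roman*)]
\item $\tran{M_\Delta}X=[1]$;
\item $\bigl(x_I/(c_I\tilde c_I)\bigr)=e^{M_\Delta}(g)$;
\item $\sigma g=g$.
\end{enumerate}
In this case the whole $G_\sigma\times H$-orbit of $g$ consists of solutions of \eqref{eqn:einstein}, and this orbit depends only on $X$.
\end{theorem}
\begin{proof}
Conditions (ii) and (iii) say that $g$ is a $\sigma$-diagonal metric with $X(g)=X$. By Proposition~\ref{prop:ricci}, it solves \eqref{eqn:einstein} exactly when (i) holds.

It remains to see that the orbits are the level sets of $g\mapsto X(g)$. Two $\sigma$-diagonal metrics $g,g'$ give the same vector if and only if $q=g'/g$ lies in $H$. This holds if $q_i=\epsilon_it_it_{\sigma_i}$ with $(\epsilon,t)\in G_\sigma\times H$. Conversely, if $q\in H$, then $\epsilon=\sign q$ and $t=\sqrt{|q|}$ are $\sigma$-invariant elements of $H$, and $q_i=\epsilon_it_it_{\sigma_i}$.
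\end{proof}

\section{Explicit metrics in every dimension}

From the previous section we need only Proposition~\ref{prop:ricci} for diagonal metrics.

\begin{theorem}\label{thm:existence}
In every dimension $n\geq8$ there is a nice nilpotent Lie algebra on which \eqref{eqn:einstein} has a diagonal solution of signature $(n-2,2)$.
\end{theorem}
\begin{proof}
Put $m=n-8$, $\alpha=m(m+2)/3$ and $\beta=m(m+5)/6$. Then $\alpha,\beta\geq0$ and
\begin{equation}\label{eqn:alphabeta}
2\alpha-\beta=1+2+\dots+m,\qquad 2\beta-\alpha=m.
\end{equation}
Assign nonzero weights to eight triples by
\begin{equation}\label{eqn:weights}
\begin{aligned}
x_{125}&=-5-\alpha,\quad& x_{157}&=-3-\alpha,\quad& x_{247}&=7+\alpha,\quad& x_{258}&=-3,\\
x_{346}&=-5-\beta,& x_{468}&=-3-\beta,& x_{138}&=7+\beta,& x_{367}&=-3,
\end{aligned}
\end{equation}
and give the weights $m,m-1,\dots,1$, in this order, to the $m$ triples
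\begin{equation}\label{eqn:tail}
(1,4,9),\ (1,9,10),\ \dots,\ (1,n-1,n).
\end{equation}
Define $\g_n$ by
\[[e_i,e_j]=-[e_j,e_i]=\sqrt{|x_{ijk}|}\;e_k\]
for these $n$ triples, all other brackets being zero. Take the diagonal metric with $g_5=g_6=-1$ and all other $g_i=1$.

If $(i,j,k)$ is one of the triples, then $e_k$ commutes with all basis vectors other than $e_i,e_j$. Indeed, $e_5$ has nonzero brackets only with $e_1,e_2$, and $e_6$ only with $e_3,e_4$; the vectors $e_7,e_8$ are central; and $e_9,\dots,e_n$ can have a nonzero bracket only with $e_1$. So $[[e_i,e_j],e_l]=0$ for distinct $i,j,l$, and the Jacobi identity holds. The Lie algebra is nilpotent because $k>j>i$ in each triple. It is nice because no pair $\{i,j\}$ is repeated and the pairs leading to the same $k$ are disjoint.

No triple contains both $5$ and $6$, and the weight is negative exactly for those that contain one of them. Therefore $c_{ijk}^2\,g_k/(g_ig_j)=x_{ijk}$, so $X(g)$ is the vector of weights. By Proposition~\ref{prop:ricci} and \eqref{eqn:balance}, the operator $2\ric$ is diagonal, with $h$-th entry
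\[
\begin{array}{ll}
h=1:&(5+\alpha)+(3+\alpha)-(7+\beta)-(1+\dots+m),\\
h=2:&(5+\alpha)-(7+\alpha)+3,\\
h=3:&(5+\beta)-(7+\beta)+3,\\
h=4:&(5+\beta)+(3+\beta)-(7+\alpha)-m,\\
h=5:&-(5+\alpha)+(3+\alpha)+3,\\
h=6:&-(5+\beta)+(3+\beta)+3,\\
h=7:&-(3+\alpha)+(7+\alpha)-3,\\
h=8:&-(3+\beta)+(7+\beta)-3,\\
h\geq9:&(n+1-h)-(n-h).
\end{array}
\]
Each entry equals $1$; for $h=1$ and $h=4$ this is \eqref{eqn:alphabeta}.
\end{proof}

\begin{remark}
The weights arise as follows. For $\alpha=\beta=0$, \eqref{eqn:weights} is the eight-dimensional solution of \cite[Example 3.3]{CR:Nice}. The weights on \eqref{eqn:tail} are forced by the equations for $h\geq9$, and among the first eight equations they disturb only those for $h=1$ and $h=4$. The parameters $\alpha$ and $\beta$ also affect only these two equations, by the amounts $2\alpha-\beta$ and $2\beta-\alpha$. The values that restore them are nonnegative, so no weight vanishes or changes sign.
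\end{remark}

By Malcev's criterion \cite{Malcev}, a simply connected nilpotent Lie group has a cocompact lattice if its Lie algebra has a basis with rational structure constants. The following therefore gives compact Einstein nilmanifolds of nonzero scalar curvature in every dimension $n\geq8$.

\begin{proposition}\label{prop:rational}
The basis of $\g_n$ can be rescaled so that $c_I=1$ for all $I\in\mathcal I_\Delta$.
\end{proposition}
\begin{proof}
The basis $\{\exp(\lambda_i)e_i\}$ has this property when $M_\Delta\lambda=(\log c_I)$. As $M_\Delta$ is square, it suffices to show that it is injective. Suppose that $\lambda_k=\lambda_i+\lambda_j$ for all the triples. Then
\[\lambda_7=2\lambda_1+\lambda_2=\lambda_2+\lambda_4=2\lambda_3+\lambda_4,\qquad
\lambda_8=\lambda_1+2\lambda_2=\lambda_1+\lambda_3=\lambda_3+2\lambda_4.\]
Thus $\lambda_4=2\lambda_1$, $\lambda_1=2\lambda_4$, $\lambda_2=2\lambda_3$ and $\lambda_3=2\lambda_2$. These four numbers vanish, and hence so do all the others.
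\end{proof}

\begin{remark}
Proposition~\ref{prop:rational} identifies $\g_8$ with the Lie algebra \texttt{842:117} of \cite{CR:Nice}, and $\g_9,\g_{10},\dots$ with the central extensions used in the proof of \cite[Theorem 3.7]{CR:Nice}. So all of those extensions are Einstein, and the passage to a contraction limit allowed for in that proof never takes place.
\end{remark}

\end{document}
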